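\documentclass{amsart}
\usepackage[margin=95pt]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Multiplicatively dependent translates]{Multiplicatively dependent translates of tuples of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, outside two known families, only finitely many triples of integers $1<a<b<c$ have $(a,b,c)$, $(a+1,b+1,c+1)$ and $(a+2,b+2,c+2)$ all multiplicatively dependent. This answers a question of Bennett, Pink and Vukusic. We also show that $n$ distinct integers exceeding $1$ become dependent under at most $(\log H)^{C(n)}$ of the translations by $0,1,\ldots,H$, regardless of their size. The proofs are effective, and combine linear forms in logarithms with height estimates and a study of certain algebraic curves.
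\end{abstract}
\maketitle

%------------------------------
\section{Introduction}
%------------------------------

A tuple $(a_1,\ldots,a_n)$ of positive integers is \emph{multiplicatively dependent} if
$$
a_1^{e_1}\cdots a_n^{e_n}=1
$$
for some integers $e_1,\ldots,e_n$, not all zero. We are concerned with how often this can hold for the translates $(a_1+t,\ldots,a_n+t)$ of a single tuple. Translation should destroy multiplicative structure, but it need not do so at once. The triple $(a,a^2,a^2+2a)$ is dependent for both $t=0$ and $t=1$, while $(6,8,48)$ and $(7,15,49)$ are dependent for $t=0,1$ and $2$. So too are all members of the families
\begin{equation}\label{families}
(2,\;8,\;2^x5^y-2)\quad\mbox{and}\quad(2,\;2^x-2,\;2^{2x}-2^{x+1}).
\end{equation}

Vukusic and Ziegler \cite{VZ} found the first of these families, and asked whether infinitely many other triples $(a,b,c)$ are dependent for $t=0,1,2$. They showed that there are only finitely many for each fixed value $a\geq3$ of the least entry. Bennett, Pink and Vukusic \cite{BPV} found the second family and settled the case $a=2$, as well as the case in which each of the three relations involves only two numbers. They asked \cite[Question 1.4]{BPV} whether infinitely many triples remain once both families are removed. More recently, Shparlinski and Sleiman \cite{SS} proved that at most $H^{1/2}(\log H)^{O(1)}$ triples with entries up to $H$ are dependent, with no dependent pair, for both $t=0$ and $t=1$. None of these results bounds $a$. We obtain such a bound for any three shifts.

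\begin{thm}\label{thm-main}
Let $T$ be a set of three integers. There is an effectively computable constant $C(T)$ with the following property. If $a,b$ and $c$ are integers with $C(T)<a<b<c$, then $(a+t,b+t,c+t)$ is multiplicatively independent for at least one $t\in T$.
\end{thm}

\noindent The example $(a,a^2,a^2+2a)$ shows that two shifts do not suffice. It follows from Theorem \ref{thm-main} that the question of Bennett, Pink and Vukusic has a negative answer.

\begin{cor}\label{cor-main}
Apart from a finite and effectively computable set, every triple of integers $1<a<b<c$ for which $(a+t,b+t,c+t)$ is multiplicatively dependent for $t=0,1,2$ belongs to one of the families \eqref{families}. Only finitely many such triples are dependent for $t=0,1,2,3$.
\end{cor}

For a tuple of $n$ distinct integers, the set of dependent translates is finite, by a theorem of Bombieri, Masser and Zannier \cite{BMZ}. Dubickas and Sha \cite{DS} raised the problem of estimating its size and treated $n=2$, where they obtained a bound independent of the pair under the $abc$-conjecture. Our second result is an unconditional estimate in intervals, valid for every $n$ and independent of the tuple.

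\begin{thm}\label{thm-n}
For each $n$ there is an effectively computable constant $C=C(n)$ with the following property. If $1<a_1<\cdots<a_n$ are integers and $H\geq3$, then the number of integers $t\in[0,H]$ for which $(a_1+t,\ldots,a_n+t)$ is multiplicatively dependent is at most $(\log H)^C$. If $\log a_1>(\log H)^C$, this number is less than $(n+2)^n$.
\end{thm}

\noindent Let $K(n)$ be the supremum of those $K$ for which some $n$ distinct integers exceeding $1$ have dependent translates for all of $t=0,1,\ldots,K-1$.

\begin{cor}\label{cor-runs}
For every $n$, the quantity $K(n)$ is finite and effectively bounded. As $n\to\infty$,
$$
\log K(n)\geq\left(\frac14+o(1)\right)\frac{(\log n)^2}{\log\log n}.
$$
\end{cor}

Theorem \ref{thm-main} concerns three multiplicative relations on a threefold in $\mathbb{G}_m^9$. This is the setting of Habegger's bounded height theorem \cite{Ha}. That theorem gives nothing here, however, because our threefold is a product of lines and so is covered by anomalous subvarieties. The Zilber--Pink conjecture (see \cite{ZP} for recent announcements about it) predicts statements such as the finiteness of $K(n)$, but requires more relations than variables. Our proofs rest instead on the observation that $\log(a_i+t)$ hardly changes with $t$, which forces the exponent vectors at different shifts to be linearly dependent.

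Section \ref{Sec2} collects the results that we quote. In Sections \ref{Sec3} and \ref{Sec4}, we confine the triples of Theorem \ref{thm-main} to finitely many curves, and in Sections \ref{Sec5} and \ref{Sec6} we dispose of these curves. Corollary \ref{cor-main} is deduced in Section \ref{Sec7}. Sections \ref{Sec8} and \ref{Sec9}, which can be read directly after Section \ref{Sec2}, contain the proofs of Theorem \ref{thm-n} and Corollary \ref{cor-runs}.

%------------------------------
\section{Notation and preliminary results}\label{Sec2}
%------------------------------

In Sections \ref{Sec3}--\ref{Sec6}, we fix $T=\{t_1,t_2,t_3\}$. A \emph{solution} is a triple of integers $a<b<c$ such that $(a+t,b+t,c+t)$ is multiplicatively dependent for every $t\in T$. We write
$$
(a_1,a_2,a_3)=(a,b,c)\quad\mbox{and}\quad L=\log a.
$$
Implied constants in these sections are effectively computable in terms of $T$, and a solution is \emph{large} if $a$ exceeds a suitable constant of this kind. The logarithmic height of $\xi\in\Q^*$ is $h(\xi)=\frac12\sum_\nu\bigl|\log|\xi|_\nu\bigr|$, the sum being over the places of $\Q$.

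\begin{lem}\label{cramer}
If an integer matrix has rank $r$ and entries bounded in absolute value by $Y\geq1$, then its kernel is spanned by integer vectors with at most $r+1$ nonzero entries, each bounded by $r!\,Y^r$. In particular, $n$ multiplicatively dependent integers in $[2,e^\Lambda]$ satisfy a nontrivial relation with exponents bounded by $n!\,(2\Lambda)^n$.
\end{lem}

\begin{proof}
Choose a nonsingular $r\times r$ submatrix, and use Cramer's rule to express every other column in terms of the $r$ chosen ones. For the second statement, apply the first to the matrix of $p$-adic valuations of the integers.
\end{proof}

We need three results on exponential Diophantine problems. The first is a special case of \cite[Corollary 2.3]{Ma}.

\begin{prop}[Matveev]\label{matveev}
Let $m_1,\ldots,m_n\geq2$ and $k_1,\ldots,k_n$ be integers, with $|k_j|\leq B$ and $B\geq3$. If $\sum k_j\log m_j\neq0$, then
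$$
\log\Bigl|\sum k_j\log m_j\Bigr|>-C\log m_1\cdots\log m_n\log B,
$$
where $C$ is effectively computable in terms of $n$.
\end{prop}

The second is \cite[Corollary 1]{VZ}, which is derived there from a theorem of Bennett \cite{Be}. For the third, see \cite[Chapter 7]{ST}.

\begin{prop}[Vukusic and Ziegler]\label{pairs}
If $t\neq0$ and $16t^2<x<y$ are integers, then $(x,y)$ and $(x+t,y+t)$ are not both multiplicatively dependent.
\end{prop}

\begin{prop}\label{sunit}
Let $f\in\Q[X]$ have at least two distinct complex roots, and let $S$ be a finite set of primes. The integers $x$ for which $f(x)$ is an $S$-unit are effectively bounded.
\end{prop}

Finally, we need two results on a smooth, projective, absolutely irreducible curve $\mathcal{X}$ over $\Q$. For the first, see \cite[Theorem 9.6.6]{BG} and \cite{Le}. The second is \cite[Theorem $1'$]{BMZ}; on its effectivity, see also \cite{Ha2}.

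\begin{prop}[Runge]\label{runge}
If the poles of $\phi\in\Q(\mathcal{X})$ form at least two Galois orbits, then the set of $P\in\mathcal{X}(\Q)$ with $\phi(P)\in\mathbb{Z}$ is finite and effectively computable.
\end{prop}

\begin{prop}[Bombieri, Masser and Zannier]\label{bmz}
Let $f_1,\ldots,f_n\in\Q(\mathcal{X})^*$ be multiplicatively independent modulo constants. The algebraic points at which their values are finite, nonzero and multiplicatively dependent have effectively bounded height.
\end{prop}

In particular, $a+t_1$, $a+t_2$ and $a+t_3$ are multiplicatively independent when $a$ is large.

%------------------------------
\section{The sizes of $b$ and $c$}\label{Sec3}
%------------------------------

The first step towards Theorem \ref{thm-main} is to show that the three relations satisfied by a large solution are tied together, and that $a,b$ and $c$ have comparable heights.

\begin{prop}\label{size}
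If $(a,b,c)$ is a large solution, then $c\leq a^{10}$. Moreover, there is an integer matrix $\mathbf{m}=(m_{i,t})$, with rows indexed by $i\in\{1,2,3\}$, columns indexed by $t\in T$, and no zero row, such that
\begin{equation}\label{matrix}
\sum_i m_{i,t}\log(a_i+t)=0\;\mbox{ for each }t,\qquad\sum_t m_{i,t}=0\;\mbox{ for each }i.
\end{equation}
\end{prop}

Summing over $t$ in \eqref{matrix} gives a relation among six rational numbers that are all close to $1$. In the next section we will break this into relations with bounded exponents, after which the problem becomes one about algebraic curves. In the proof below, the elimination of logarithms between linear forms is a device used in \cite{VZ}, and the expansion of a relation with small exponents in a Taylor series appears in \cite{DS}.

\begin{proof}[Proof of Proposition \ref{size}]
By Lemma \ref{cramer}, there are nonzero integer vectors $e(t)$, with entries $O((\log c)^3)$, such that
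\begin{equation}\label{rel}
\sum_i e_i(t)\log(a_i+t)=0\qquad(t\in T).
\end{equation}
By Proposition \ref{pairs}, for each $i$ there is at most one $t$ with $e_i(t)=0$.

Choose $t\neq t'$ with $e_3(t)e_3(t')\neq0$. The number
$$
e_3(t)e_3(t')\log\frac{c+t}{c+t'}
$$
is nonzero and $O((\log c)^6/c)$. By \eqref{rel}, it is a linear form in the logarithms of $a+t$, $b+t$, $a+t'$ and $b+t'$. Proposition \ref{matveev} gives $\log c\ll(\log b)^4\log\log c$, and so $\log c\ll(\log b)^5$.

Next take integers $\kappa_t$, not all zero and bounded by $(\log b)^{O(1)}$, with $\sum\kappa_te_2(t)=\sum\kappa_te_3(t)=0$. From \eqref{rel},
$$
\sum_t\kappa_te_1(t)\log(a+t)\ll(\log b)^{O(1)}/b.
$$
If every $\kappa_te_1(t)$ were zero, then $\kappa$ would be supported at a single $t$, and $e(t)$ would vanish there. Since the numbers $a+t$ are multiplicatively independent, the left side is therefore nonzero. Proposition \ref{matveev} now gives $\log b\ll L^3\log\log b$. Thus $\log c$ and all the $e_i(t)$ are bounded by $L^{O(1)}$.

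By \eqref{rel}, we have $\sum_i e_i(t)\log a_i\ll L^{O(1)}/a$ for each $t$. Cramer's rule shows that $\det(e_i(t))\ll L^{O(1)}/a$, so this integer is zero. Hence $\sum\kappa'_te(t)=0$ for integers $\kappa'_t$ bounded by $L^{O(1)}$, at least two of which are nonzero. The matrix with entries $m_{i,t}=\kappa'_te_i(t)$ satisfies \eqref{matrix} and has no zero row.

It remains to bound $c$. Put $\delta_i=\sum_tm_{i,t}\,t$ and $\delta_i'=\sum_tm_{i,t}\,t^2$, and let
$$
\psi_i(X)=\sum_tm_{i,t}\log(X+t)=\frac{\delta_i}{X}-\frac{\delta'_i}{2X^2}+\cdots.
$$
Then
\begin{equation}\label{psi}
\psi_1(a)+\psi_2(b)+\psi_3(c)=0.
\end{equation}
By the nonvanishing of the Vandermonde determinant, $\delta_i$ and $\delta_i'$ are not both zero. For $X\geq a$, the function $\psi_i(X)$ equals the first nonzero term of its expansion, up to a factor $1+O(L^{O(1)}/X)$.

We claim that $\delta_1$ and $\delta_2$ are not both zero. Suppose that they are. Multiplying the first equation of \eqref{matrix} by $t$ and summing gives $\sum\delta_i\log a_i\ll L^{O(1)}/a$, so $\delta_3=0$ as well. The rows of $\mathbf{m}$ are then multiples of one vector with no zero entry. It follows that a single function $\phi(\tau)=\sum x_i\log(a_i+\tau)$, with nonzero $x_i$, vanishes on all of $T$. By Rolle's theorem,
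$$
\phi'(\tau)=\frac{s(\tau-\tau_1)(\tau-\tau_2)}{(a+\tau)(b+\tau)(c+\tau)},
$$
where $s\neq0$ and $\tau_1,\tau_2$ lie in the convex hull of $T$. Taking residues,
$$
x_i=\frac{s(a_i+\tau_1)(a_i+\tau_2)}{\prod_{j\neq i}(a_i-a_j)}.
$$
So $\phi(t_1)/s$ is the second divided difference of $(X+\tau_1)(X+\tau_2)\log(X+t_1)$ at $a,b,c$. This function is strictly convex on $[a,\infty)$, which contradicts $\phi(t_1)=0$ and proves the claim.

Suppose now that $c>a^{10}$. By \eqref{psi},
\begin{equation}\label{tiny}
0<|\psi_1(a)+\psi_2(b)|\leq L^{O(1)}a^{-10}.
\end{equation}
If $\delta_2=0$, then $\delta_1\neq0$, so $|\psi_1(a)|\gg1/a$ while $|\psi_2(b)|\leq L^{O(1)}/a^2$, contrary to \eqref{tiny}. Hence $\delta_2\neq0$. For $X\geq a$, we may write
$$
1/\psi_i(X)=P_i(X)+O(L^{O(1)}/X),
$$
where $P_1,P_2\in\Q[X]$, $\deg P_1\in\{1,2\}$, $\deg P_2=1$, and all numerators and denominators of coefficients are bounded by $L^{O(1)}$. Since $|\psi_1(a)|\gg a^{-2}$, inequality \eqref{tiny} yields $P_1(a)+P_2(b)\ll L^{O(1)}/a$. This rational number has denominator at most $L^{O(1)}$, and so is zero. Thus $b=P(a)$, for a polynomial $P$ of degree $1$ or $2$ with coefficients of the same kind.

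Consider $\Phi(X)=\psi_1(X)+\psi_2(P(X))$. The roots of the polynomials $P(X)+t$ are bounded by $L^{O(1)}$, so $\Phi$ is defined on $[a,\infty)$. It tends to zero at infinity, and $\Phi(a)\neq0$. Its derivative is therefore a quotient of nonzero integer polynomials of degree at most $9$, whose coefficients, and hence roots, are bounded by $L^{O(1)}$. So $\Phi'$ has constant sign on $[a,\infty)$, with $|\Phi'(X)|\geq L^{-O(1)}X^{-9}$. Integrating, we find that $|\Phi(a)|\geq L^{-O(1)}a^{-8}$, contradicting \eqref{tiny}.
\end{proof}

%------------------------------
\section{From triples to curves}\label{Sec4}
%------------------------------

\begin{prop}\label{curves}
The large solutions lie on finitely many effectively computable irreducible curves in $\mathbb{A}^3$, defined over $\overline{\Q}$, on which no coordinate is constant.
\end{prop}

The use of Dirichlet's theorem to shorten multiplicative relations is a familiar idea; compare \cite{LvdP} and \cite{Ha}.

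\begin{proof}
For an integer matrix $\mathbf{k}=(k_{i,t})$, put $f_{\mathbf{k}}=\prod_{i,t}(X_i+t)^{k_{i,t}}$. Given a large solution, call $\mathbf{k}$ a \emph{relation} if $f_{\mathbf{k}}(a,b,c)=1$. Call a real matrix \emph{balanced} if each of its rows sums to zero. A balanced matrix is determined by its six entries with $t\neq t_1$, which we write as $k_1,\ldots,k_6$. If these are integers, then
$$
f_{\mathbf{k}}(a,b,c)=\xi_1^{k_1}\cdots\xi_6^{k_6},
$$
where the $\xi_j$ are the numbers $(a_i+t)/(a_i+t_1)$. We have $\xi_j=1+O(1/a)$ and, by Proposition \ref{size}, $h(\xi_j)\leq11L$.

Let $V$ be the real span of the balanced relations with $\max|k_j|\leq200^6$. We claim that $\mathbf{m}\in V$. If not, choose a set $J$ of coordinates such that $V$ projects isomorphically onto $\R^J$, and choose $\mu\in V+\R\mathbf{m}$ with $\mu_j=0$ for $j\in J$ and $\max|\mu_j|=1$. By Dirichlet's theorem, there are integers $1\leq q\leq200^6$ and $k_j$ with $|q\mu_j-k_j|\leq1/200$ for all $j$. The corresponding balanced matrix $\mathbf{k}$ is nonzero and vanishes on $J$, so $\mathbf{k}\notin V$. Also $\max|k_j|\leq200^6$. Now $\sum_j\mu_j\log|\xi_j|_\nu=0$ at every place $\nu$, and so $\xi=\prod\xi_j^{k_j}$ satisfies
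$$
h(\xi)\leq\sum_j|k_j-q\mu_j|\,h(\xi_j)<L/3.
$$
Thus $\xi$ has denominator less than $a^{1/3}$, while $\xi=1+O(1/a)$. Hence $\xi=1$ and $\mathbf{k}\in V$, a contradiction.

We deduce that there are two linearly independent relations with entries $O(1)$. This is clear if $\dim V\geq2$. If $\dim V=1$, then $\mathbf{m}$ is proportional to an integer matrix with entries $O(1)$. By \eqref{matrix}, each column of that matrix is a relation by itself, and at least two columns are nonzero.

Since $\mathbf{m}\in V$ has no zero row, some bounded integer combination of the relations spanning $V$ has no zero row. We may therefore choose linearly independent relations $\mathbf{k}$ and $\mathbf{k}'$, with entries $O(1)$, such that $\mathbf{k}$ has no zero row.

Let $W$ be an irreducible component through $(a,b,c)$ of the variety $f_{\mathbf{k}}=f_{\mathbf{k}'}=1$, in the open set where no $X_i+t$ vanishes. There are finitely many possibilities for $W$, and they are effectively computable. As $a$ is large, no $X_i$ is constant on $W$. Put
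$$
R_i=\sum_t\frac{k_{i,t}}{X_i+t}\neq0\quad\mbox{and}\quad S_i=\sum_t\frac{k'_{i,t}}{X_i+t}.
$$
On $W$ we have $\sum R_i\,dX_i=\sum S_i\,dX_i=0$. If $\dim W\geq2$, these two equations must be proportional, so that $S_1/R_1=S_2/R_2=S_3/R_3$ on $W$. This function is not constant, because $\mathbf{k}$ and $\mathbf{k}'$ are independent. But then each $X_i$ is algebraic over the field that it generates, contradicting $\dim W\geq2$. So $W$ is a curve.
\end{proof}

To prove Theorem \ref{thm-main}, it suffices to bound the solutions on one such curve $\cC$. From now on, $a,b$ and $c$ denote the coordinate functions on $\cC$, and zeros and poles are taken on its smooth projective model. We may assume the following.
\begin{enumerate}
\item[(i)] The curve $\cC$ is defined over $\Q$.
\item[(ii)] It has real points with $a<b<c$ and $a$ arbitrarily large.
\item[(iii)] The functions $a,b,c$ have the same poles, of orders $u\leq v\leq w$ respectively, and these orders do not depend on the pole.
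\item[(iv)] For each $t\in T$ there are integers $x,y,z$, not all zero, such that $(a+t)^x(b+t)^y(c+t)^z$ is constant.
\end{enumerate}
Indeed, if (i) fails, the rational points lie in the intersection of $\cC$ with a different conjugate curve. If (ii) fails, then $a$ is bounded above on an explicit semialgebraic set containing the solutions, and such a bound is computable. For (iii), apply Proposition \ref{runge} to an integer linear combination of $a,b,c$ having a pole wherever one of them does. This lets us assume that these poles are all conjugate, and the inequalities $u\leq v\leq w$ then follow from (ii). Finally, (iv) may be assumed by Proposition \ref{bmz}. Note that $ux+vy+wz=0$ in (iv).

We say that two coordinates $f$ and $g$ are \emph{linked at $t$} if $f+t$ and $g+t$ are multiplicatively dependent modulo constants.

\begin{lem}\label{once}
Two coordinates are linked at no more than one $t\in T$.
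\end{lem}

\begin{proof}
If $f$ and $g$ have poles of orders $k$ and $l$ and are linked at $t$, then $l\,df/(f+t)=k\,dg/(g+t)$. If this also holds at $t'\neq t$, then $(g+t)/(f+t)=(g+t')/(f+t')$. This gives $f=g$, contrary to (ii).
\end{proof}

%------------------------------
\section{Finding a linked pair}\label{Sec5}
%------------------------------

\begin{prop}\label{linked}
For some $t\in T$, two of the coordinates are linked at $t$ and the remaining coordinate has poles of order $w$.
\end{prop}

We suppose throughout this section that the proposition is false. Every coordinate with poles of order $w$ then has a nonzero exponent in each relation of (iv). In particular, at a zero of $c+t$, either $a+t$ or $b+t$ vanishes. The differential
$$
\frac{(c-a)(c-b)\,dc}{(c+t_1)(c+t_2)(c+t_3)}
$$
is therefore regular away from the poles of $c$. At such a pole, its residue is the value of $-w(1-a/c)(1-b/c)$. By the residue theorem,
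\begin{equation}\label{residue}
\sum_{P}\Bigl(1-\frac ac(P)\Bigr)\Bigl(1-\frac bc(P)\Bigr)=0,
\end{equation}
where $P$ runs over the poles of $c$. If $v<w$, every term equals $1$, which is absurd. Two cases remain.

\subsection{The case $u<v=w$}

We will show that $\sigma=(b/c)(P)$ is different from $1$ and independent of $P$, which contradicts \eqref{residue}. We work with Laurent series at a pole $P$, and use $O$ and $o$ to compare orders of vanishing there. Put $k=v/u>1$ and $D=1/b-1/c$. Let $F$ and $G$ be the power series $\frac1u\log(a^v/b^u)$ and $\log(b/c)$ with their constant terms removed, and set
$$
F_t=F+k\log(1+t/a)-\log(1+t/b)=F+kt/a+o(1/a),
$$
$$
G_t=G+\log(1+t/b)-\log(1+t/c)=G+tD+O(b^{-2}).
$$
The relation in (iv) reads $(y+z)F_t+zG_t=0$, with $z\neq0$.

Suppose that $y+z=0$ for some $t$, so that $b$ and $c$ are linked at $t$. Then $G=o(1/a)$. By Lemma \ref{once}, $y+z\neq0$ for both of the other shifts $t'$, and so $F+kt'/a=o(1/a)$ for both, which is impossible. Hence
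\begin{equation}\label{FG}
F_t=s_tG_t\qquad(t\in T),
\end{equation}
with rational numbers $s_t$ that do not depend on $P$.

Subtracting two of these equations gives $(s_t-s_{t'})G=k(t-t')/a+o(1/a)$. It follows that there are rational numbers $\gamma\neq0$ and $s$, independent of $P$, with
$$
s_t=s+kt/\gamma,\qquad G=\gamma/a+o(1/a),\qquad F=s\gamma/a+o(1/a).
$$
Now take the second divided difference of \eqref{FG} over $t\in T$. This sends $1,t,t^2,t^3$ to $0,0,1,\tau$ respectively, where $\tau=t_1+t_2+t_3$. We obtain
\begin{equation}\label{Dexp}
D=-\frac{\gamma}{2a^2}\Bigl(1-\frac{2\tau}{3a}\Bigr)+O(a^{-4})+O(b^{-2}).
\end{equation}
Thus $D$ vanishes to order exactly $2u$. On the other hand, $D=(1-\sigma e^G)/b$, which would vanish to order $u+v>2u$ if $\sigma=1$. So $\sigma\neq1$ and $v=2u$. Consequently $a^2D$ is a constant multiple of $e^F(1-\sigma e^G)$, and comparison with \eqref{Dexp} yields
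$$
s\gamma-\frac{\sigma\gamma}{1-\sigma}=-\frac{2\tau}{3}.
$$
This determines $\sigma$ independently of $P$, as required.

\subsection{The case $u=v=w$}

The three coordinates now have a common polar divisor, of degree $d$ say. Write $Z(f)$ for the divisor of zeros of $f$. For each $t$, the exponents in (iv) are nonzero and sum to zero. Hence one coordinate $f$, which we call the \emph{mean at $t$}, is related to the others, $g$ and $g'$, by
$$
Z(f+t)=\theta Z(g+t)+(1-\theta)Z(g'+t),\qquad0<\theta<1.
$$
It follows that
$$
Z(f-g)\geq\theta Z(g+t)\quad\mbox{and}\quad Z(f-g')\geq(1-\theta)Z(g'+t).
$$
We say that $t$ gives weight $\theta$ to the pair $\{f,g\}$ and weight $1-\theta$ to the pair $\{f,g'\}$.

For a fixed pair, the divisors arising from different $t$ have disjoint supports, and the difference of the two coordinates has at most $d$ zeros. So each pair receives total weight at most $1$. The six weights add up to $3$, so each pair receives total weight exactly $1$. As every weight is less than $1$, each pair receives exactly two weights. Each coordinate is therefore the mean exactly once, and we number $T$ so that $a_i$ is the mean at $t_i$.

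If $\theta$ is the weight given to $\{a,b\}$ by $t_1$, we now have
\begin{equation}\label{mean}
\frac{da}{a+t_1}=\theta\,\frac{db}{b+t_1}+(1-\theta)\,\frac{dc}{c+t_1},
\end{equation}
together with
$$
Z(a-b)=\theta Z(b+t_1)+(1-\theta)Z(a+t_2),\qquad Z(a-c)=(1-\theta)Z(c+t_1)+\theta Z(a+t_3).
$$
Since $a-b$ has $d$ zeros, it has the same polar divisor as $a$ and $b$. Hence
$$
\frac{da-db}{a-b}=\theta\,\frac{db}{b+t_1}+(1-\theta)\,\frac{da}{a+t_2}.
$$
With $M=\theta a+(1-\theta)b$, this rearranges to
$$
\frac{db}{b+t_1}=\frac{da}{a+t_1}\left(1+\frac{(1-\theta)(t_2-t_1)(a-b)}{(a+t_2)(M+t_1)}\right).
$$
In the same way, with $M'=(1-\theta)a+\theta c$,
$$
\frac{dc}{c+t_1}=\frac{da}{a+t_1}\left(1+\frac{\theta(t_3-t_1)(a-c)}{(a+t_3)(M'+t_1)}\right).
$$
Substituting into \eqref{mean}, and writing $\pi_{ij}=(t_i-t_j)(a_i-a_j)$, we find that
$$
\frac{\pi_{12}}{(a+t_2)(M+t_1)}+\frac{\pi_{13}}{(a+t_3)(M'+t_1)}=0.
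$$
At a real point as in (ii) with $a$ large, both denominators are positive, so $\pi_{12}$ and $\pi_{13}$ have opposite signs. The same argument applies with $b$ or $c$ in the role of $a$. Thus any two of the three nonzero real numbers $\pi_{12},\pi_{13},\pi_{23}$ have opposite signs. This contradiction proves Proposition \ref{linked}.

%------------------------------
\section{Curves with a linked pair}\label{Sec6}
%------------------------------

By Proposition \ref{linked}, after translating and relabelling the coordinates we may suppose that $T=\{0,p,q\}$, that $a$ and $b$ are linked at $0$, and that $u\leq v\leq w$. From (ii) we retain only that $a,b,c$ are distinct and tend to $+\infty$ together along a sequence of real points.

By Lemma \ref{once}, the relations at $p$ and $q$ involve $c$ and are unique up to scaling. Thus
$$
\frac{dc}{c+p}=x\,\frac{da}{a+p}+y\,\frac{db}{b+p}\quad\mbox{and}\quad\frac{dc}{c+q}=x'\,\frac{da}{a+q}+y'\,\frac{db}{b+q},
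$$
with $x,y,x',y'\in\Q$. Dividing one equation by the other shows that $(c+q)/(c+p)$, and hence $c$, lies in $\Q(a,b)$. Since $a$ and $b$ are linked at $0$, they are constant multiples of coprime positive powers of a monomial $g$ in $a$ and $b$. So $\Q(\cC)=\Q(g)$, and by (iii),
$$
a=\alpha g^u,\qquad b=\beta g^v,\qquad\gcd(u,v)=1,\qquad c\in\Q[g],\qquad\deg c=w,
$$
with $\alpha,\beta\in\Q^*$.

The polynomials $a+p$ and $b+p$ have simple roots. They have at most one root in common, and none if $u=v=1$. Considering the order of $c+p$ at these roots, we see that $x$ and $y$ are integers with $y\geq0$ and $x+y\geq0$. Moreover, $x\geq0$ unless $u=1<v$ and $a+p$ divides $b+p$. The same holds at $q$. We therefore have
\begin{equation}\label{cpq}
c+p=\mu(a+p)^x(b+p)^y\quad\mbox{and}\quad c+q=\mu'(a+q)^{x'}(b+q)^{y'},
\end{equation}
with positive rational $\mu,\mu'$ and with $xu+yv=x'u+y'v=w$.

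Suppose that $u<v$. Expanding the logarithm of $(c+p)/(c+q)$ at $g=\infty$ gives
\begin{equation}\label{expand}
\frac{xp-x'q}{a}-\frac{xp^2-x'q^2}{2a^2}+\frac{xp^3-x'q^3}{3a^3}+\frac{yp-y'q}{b}=O(a^{-4})+O(b^{-2})+O(c^{-1}).
\end{equation}
Hence
\begin{equation}\label{xp}
xp=x'q\neq0,
\end{equation}
where $x=x'=0$ is excluded by Lemma \ref{once}. The coefficient of $a^{-2}$ in \eqref{expand} is then nonzero, which forces $v=2u$ or $w\leq2u$. If $u\geq2$, the first alternative contradicts $\gcd(u,v)=1$. So does not arise, and the second fails too: $x$ and $x'$ are then distinct positive integers congruent modulo $v$, whence $w>uv>2u$. Therefore $u=1$ and $v=2$.

In all cases, then, we may take $g=a$. We have $c\in\Q[a]$, and either $b=\lambda a$ or $b=\lambda a^2$, with $\lambda$ a positive rational number. In the first case we may assume that $\lambda>1$, by interchanging $a$ and $b$.

Call $t\in T$ \emph{exact} if $a+t$, $b+t$ and $c+t$ are multiplicatively dependent in $\Q(a)^*$ itself, and \emph{inexact} otherwise. Thus $p$ is exact if and only if $\mu=1$, and $q$ is exact if and only if $\mu'=1$.

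\begin{lem}\label{rho}
If $\cC$ contains a large solution, there is a rational number $\rho$ with the following property. For every inexact $t$, some product of integer powers of $a+t$, $b+t$ and $c+t$ is a constant multiple of $(a-\rho)^j$, with $j\neq0$.
\end{lem}

\begin{proof}
Let $\mathcal{P}$ be the set of monic irreducible factors in $\Q[a]$ of the nine polynomials $a_i+t$. Choose a finite set $S$ of primes such that the members of $\mathcal{P}$ have $S$-integral coefficients, and such that their pairwise resultants and the leading coefficients of $b$ and $c$ are $S$-units. Let $a=a_0$ at the solution. The values $\pi(a_0)$, for $\pi\in\mathcal{P}$, are pairwise coprime $S$-integers. By Proposition \ref{sunit}, at most one of them is an $S$-unit, and the corresponding $\pi$ is linear.

If $t$ is inexact, the relation satisfied by the solution at $t$ gives a product $f\neq1$ of powers of $a+t,b+t,c+t$ with $f(a_0)=1$. This $f$ is nonconstant, and $\pi(a_0)$ is an $S$-unit for every $\pi$ occurring in its factorization. The lemma follows.
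\end{proof}

We finish by showing that no such $\rho$ exists.

\subsection{The case $b=\lambda a$}

Here $x,y,x',y'\geq0$, and the roots of $(c+p)(c+q)$ lie in the set
$$
R=\{-p,\;-p/\lambda,\;-q,\;-q/\lambda\}.
$$
If $w=1$, then both $p$ and $q$ are inexact, since $c$ differs from $a$ and $b$. If $w\geq2$, then at least one of them is inexact. For otherwise the leading coefficients in \eqref{cpq} give $y=y'$ and $x=x'$, and the coefficients of $a^{w-1}$ then give $p=q$. In either case, $\rho\in R$.

Every root of $c$ is $0$ or $\rho$. This follows from Lemma \ref{rho} if $0$ is inexact. If $0$ is exact, it holds because $a$ and $\lambda a$ are multiplicatively independent, so that $c$ is a constant multiple of $a^w$.

Since $dc/da$ has degree $w-1$, the polynomial $c(c+p)(c+q)$ has at least $2w+1$ distinct roots, and $(c+p)(c+q)$ has at least $w+1$. The first count gives $2w+1\leq5$. Suppose that $c(0)=0$. Every root of $(c+p)(c+q)$ is a nonzero root of $(c-a)(c-b)$, and there are at most $2w-2$ of these. So $w\geq3$, a contradiction.

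Hence $c=\omega(a-\rho)^w$, with $\omega>0$, and the first count improves to $2w+1\leq4$. Thus $w=1$, both $p$ and $q$ are inexact, and
$$
\rho\in\{-p,-p/\lambda\}\cap\{-q,-q/\lambda\}.
$$
Interchanging $p$ and $q$ if necessary, we have $\rho=-p$. The root of $c+p=\omega(a+p)+p$ must then be $-p/\lambda$. This gives $\omega(1-1/\lambda)=-1$, contradicting $\omega>0$ and $\lambda>1$.

\subsection{The case $b=\lambda a^2$}

Suppose first that $q=-p$. Then $x'=-x$ by \eqref{xp}, and we may assume that $x<0$. So $y>0$, and the even polynomial $b+p$ vanishes at $a=\pm p$. By \eqref{cpq}, both $c+p$ and $c+q$ vanish at $a=p$, which is impossible.

Thus $|p|\neq|q|$. The coefficient of $a^{-3}$ in \eqref{expand} is then nonzero, so $w\leq3$. The integers $x$ and $x'$ are nonzero, have distinct absolute values not exceeding $w$, and are congruent to $w$ modulo $2$. Hence $w=3$, and we may assume that $|x|=3$ and $|x'|=1$.

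Either $(x,y)=(3,0)$, or $(x,y)=(-3,3)$ and $b+p=\lambda(a^2-p^2)$. In both cases,
$$
c+p=\omega(a+r)^3,\qquad\mbox{where }r=xp/3=\pm p\mbox{ and }\omega=\mu\lambda^y.
$$
So $c+q$ has simple roots, which excludes $(x',y')=(-1,2)$. We are left with $(x',y')=(1,1)$, $q=3r$ and
$$
\omega(a+r)^3+q-p=\mu'(a+3r)(\lambda a^2+3r).
$$
Comparing coefficients, we find that $\lambda=1/r$, so that $r$ is a positive integer, and that
$$
\mu'=\omega r=\frac{q-p}{8r^2}\in\Bigl\{\frac1{4r},\frac1{2r}\Bigr\}.
$$
Thus $q$ is inexact. Since $b+q$ has no real root, $\rho=-3r$.

If $r>1$, then $0$ is inexact, because $a$ and $a^2/r$ are multiplicatively independent and $c$ is not a multiple of $a^3$. So $\rho$ must be a root of $ac$, whereas $\rho\neq0$ and $c(\rho)=-q\neq0$. If $r=1$, then $\mu=\omega\in\{1/4,1/2\}$, so $p=\pm1$ is inexact. But $\rho=-3$ is not a root of $(a+p)(a^2+p)$. These contradictions complete the proof of Theorem \ref{thm-main}.

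%------------------------------
\section{Consecutive shifts: the proof of Corollary \ref{cor-main}}\label{Sec7}
%------------------------------

Take $T=\{0,1,2\}$. Theorem \ref{thm-main} bounds $a$ effectively. For each fixed $a\geq3$, the integers $b$ and $c$ are effectively bounded in terms of $a$, by \cite[Theorem 5]{VZ} in the form given in \cite[Theorem 1.2]{BPV}. For $a=2$, \cite[Theorem 1.3]{BPV} states that the solutions are, up to order, members of \eqref{families}, together with $(2,4,14)$ and $(2,6,16)$. This proves the first assertion.

If $(a,b,c)$ is dependent for $t=0,1,2,3$, then $(a+1,b+1,c+1)$ is a solution with least entry at least $3$. We have just seen that there are finitely many of these. \qed

%------------------------------
\section{Longer tuples: the proof of Theorem \ref{thm-n}}\label{Sec8}
%------------------------------

In this section, implied constants are effectively computable in terms of $n$. We first treat numbers that are large compared with both the shifts and the exponents. The argument is a variant of the determinant method of Bombieri and Pila \cite{BP}.

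\begin{prop}\label{det}
There is an effectively computable $C_0=C_0(n)$ with the following property. Let $Y\geq2$, let $a_1,\ldots,a_n$ be distinct real numbers exceeding $Y^{C_0}$, and let $\gamma_1,\ldots,\gamma_n$ be real. Let $\mathcal{E}$ be a set of integers in $[0,Y]$. Suppose that for each $t\in\mathcal{E}$ there is a nonzero integer vector $e(t)$, with entries bounded by $Y$, such that
$$
\sum_i e_i(t)\bigl(\log(a_i+t)-\gamma_i\bigr)=0.
$$
Then $|\mathcal{E}|<(n+2)^n$.
\end{prop}

\begin{proof}
The functions $\ell_i(X)=\log(a_i+X)-\gamma_i$ are linearly independent over $\R(X)$, as one sees by analytic continuation around the points $-a_i$. For $D\leq(n+2)^n$, let $\mathcal{F}_D$ be the space of functions $\sum E_i\ell_i$, where the $E_i$ are real polynomials of degree less than $D$. If $F\in\mathcal{F}_D$ is nonzero, then
$$
F^{(D)}(X)=R(X)\prod_i(1+X/a_i)^{-D}
$$
for a polynomial $R$ of degree less than $nD$. Let $P$ be the polynomial with $P^{(D)}=R$ whose first $D$ Taylor coefficients at $0$ agree with those of $F$. Then $P\neq0$ and $\deg P<(n+1)D$. On $[0,Y]$ we have $|F^{(D)}-R|\leq nDY^{1-C_0}|R|$. Integrating $D$ times,
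\begin{equation}\label{approx}
|F(X)-P(X)|\leq\|P\|\,Y^{O(1)-C_0}\qquad(0\leq X\leq Y),
\end{equation}
where $\|P\|$ is the largest absolute value of a coefficient of $P$.

We prove the following by induction on $k=0,1,\ldots,n$, with $D=(n+2)^k$. There are a set $I$ of $n-k$ indices, and functions $F_j\in\mathcal{F}_D$ for $j\in I$, linearly independent over $\R(X)$, such that
\begin{equation}\label{induct}
(e_j(t))_{j\in I}\neq0\quad\mbox{and}\quad\sum_{j\in I}e_j(t)F_j(t)=0
\end{equation}
for all $t\in\mathcal{E}$ with fewer than $D$ exceptions. For $k=0$, take $F_j=\ell_j$. For $k=n$, every $t$ is an exception, and the proposition follows.

Assume the statement for some $k<n$, and let $P_j$ be the polynomial attached to $F_j$. Consider the integer matrix with entries $e_j(t)t^l$. Its rows are indexed by the $t$ satisfying \eqref{induct}, and its columns by the pairs $(j,l)$ with $j\in I$ and $0\leq l<(n+1)D$. Its entries are bounded by $Y^{O(1)}$. By \eqref{approx} and \eqref{induct}, it sends the vector of coefficients of the $P_j$ to a vector with entries bounded by $Y^{O(1)-C_0}\max\|P_j\|$. If its columns were independent, Cramer's rule applied to a nonsingular square submatrix would give
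$$
0<\max\|P_j\|\leq Y^{O(1)-C_0}\max\|P_j\|,
$$
which is false for suitable $C_0$.

Hence there are polynomials $Q_j$, of degree less than $(n+1)D$ and not all zero, such that $\sum_{j\in I}e_j(t)Q_j(t)=0$ whenever \eqref{induct} holds. Choose $r$ with $Q_r\neq0$. Replace $I$ by $I\setminus\{r\}$, and each $F_j$ by $Q_rF_j-Q_jF_r$. The new functions lie in $\mathcal{F}_{(n+2)D}$ and are linearly independent over $\R(X)$. The second condition in \eqref{induct} is preserved, and so is the first unless $Q_r(t)=0$. There are now fewer than $D+(n+1)D$ exceptions, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-n}]
Put $\Lambda=\log(a_n+H)$. For each $t$ to be counted, Lemma \ref{cramer} gives a nonzero integer vector $e(t)$, with entries bounded by $n!\,(2\Lambda)^n$, such that $\sum e_i(t)\log(a_i+t)=0$. Let $C_1$ be sufficiently large in terms of $n$.

Suppose first that $\Lambda\leq(\log H)^{C_1}$. By Rolle's theorem, a given vector serves for at most $n$ values of $t$. The number of $t$ is therefore $O(\Lambda^{n^2})$, which is at most $(\log H)^{O(1)}$.

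Suppose next that $\Lambda>(\log H)^{C_1}$. Put $k=n(n+1)+1$ and $\Lambda_j=\Lambda^{(2k)^{-j}}$. One of the $n$ intervals $(\Lambda_{j+1},\Lambda_j]$, $1\leq j\leq n$, contains none of the numbers $\log(a_i+H)$. With $M=\Lambda_{j+1}$, the indices thus split into a nonempty set $B$ and its complement, where
$$
\log(a_i+H)>M^{2k}\;\;(i\in B)\qquad\mbox{and}\qquad\log(a_i+H)\leq M\;\;(i\notin B).
$$
By our choice of $C_1$, the number $M$ is large in terms of $n$, and $Y=e^M$ exceeds $H$ and all the $|e_i(t)|$. Let $\mathcal{E}$ be the set of $t$ for which $e_B(t)=(e_i(t))_{i\in B}$ is nonzero. For $t\in\mathcal{E}$, put
$$
\lambda_t=\sum_{i\in B}e_i(t)\log(a_i+t)=-\sum_{i\notin B}e_i(t)\log(a_i+t).
$$

By Lemma \ref{cramer}, the linear relations $\sum\kappa_te_B(t)=0$ are spanned by integral ones with at most $n+1$ nonzero coefficients, each bounded by $Y^{O(1)}$. For such a relation,
$$
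\sum_t\kappa_t\lambda_t=\sum_t\kappa_t\sum_{i\in B}e_i(t)\log(1+t/a_i)\ll Y^{O(1)}\exp(-M^{2k}).
$$
The left side is also a linear form in fewer than $k$ logarithms of integers in $[2,Y]$, with coefficients bounded by $Y^{O(1)}$. If it were nonzero, Proposition \ref{matveev} would bound its absolute value below by $\exp(-O(M^k))$. So it is zero.

It follows that there are real numbers $\gamma_i$ with $\lambda_t=\sum_{i\in B}\gamma_ie_i(t)$ for all $t\in\mathcal{E}$. Since $a_i>\frac12\exp(M^{2k})$ for $i\in B$, Proposition \ref{det} applies to these $a_i$ and gives $|\mathcal{E}|<(n+2)^{|B|}$.

At every remaining $t$, the shorter tuple $(a_i+t)_{i\notin B}$ is dependent. The first assertion of the theorem follows by induction on $n$. If $\log a_1>(\log H)^{C_1}$, the second of our two cases applies at every stage. The total is then less than $\sum(n+2)^{n_j}\leq(n+2)^n$, where the $n_j$ are the sizes of the successive sets $B$.
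\end{proof}

%------------------------------
\section{Long runs: the proof of Corollary \ref{cor-runs}}\label{Sec9}
%------------------------------

If $K\geq3$ consecutive translates are dependent, Theorem \ref{thm-n} gives $K\leq(\log K)^{C(n)}$. This bounds $K(n)$ effectively.

For the lower bound, we use smooth numbers in the manner of Dixon's factoring algorithm \cite{Di}. Let $K$ be large and put
$$
y=\exp\sqrt{\tfrac12\log K\log\log K}.
$$
By the theorem of Canfield, Erd\H{o}s and Pomerance \cite{CEP}, there are $Ky^{-1+o(1)}$ integers up to $K$ with no prime factor exceeding $y$. Multiplying these by powers of $2$, we see that the number $N$ of such $y$-smooth integers in $(K,2K]$ is at least $Ky^{-1+o(1)}$.

Form a random set $A$ by including each of $2,3,\ldots,2K$ independently with probability $8y/N$. For $0\leq t<K$, the number of $y$-smooth integers in $(A+t)\cap(K,2K]$ is binomial with mean $8y$. By Chernoff's inequality, it exceeds $y$ with probability at least $1-e^{-y}$. By Markov's inequality, $|A|\leq32Ky/N$ with probability at least $1/2$. Since $Ke^{-y}\to0$, there is a set $A$ with at most $y^{2+o(1)}$ elements such that each of these $K$ translates contains more than $y$ integers that are $y$-smooth. Any such collection of integers is multiplicatively dependent.

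Since $K(n)$ is nondecreasing, we have $K(n)\geq K$ as soon as $\log n\geq(1+o(1))\sqrt{2\log K\log\log K}$. This gives the stated bound. \qed

%------------------------------
\section{Concluding remarks}
%------------------------------

We have not computed the constant in Theorem \ref{thm-main}, and the list of curves in Proposition \ref{curves} is far too long to examine. So we do not know whether the sporadic triples found in \cite{VZ} and \cite{BPV} are the only ones. It is natural to ask whether Theorem \ref{thm-main} extends to $n$ integers and $n$ shifts. Theorem \ref{thm-n} gives the corresponding statement with $(n+2)^n$ shifts. The true growth of $K(n)$ also remains open.

\end{document}
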